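# Relay-assisted zero-lag synchronization and inverse phase synchronization in coupled time-delayed piecewise linear circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that zero-lag synchronization (ZLS) and inverse phase synchronization (IPS) occur in three time-delayed piecewise linear circuits in the subsystem coupling configuration. The results hold on an explicit set of initial data with nonempty interior. For every coupling strength $\varepsilon\ge3$ and every delay $\tau\ge0.6$, the relay and the outer unit that feeds it oscillate indefinitely, with asymptotic correlation coefficient at most $-1/9$. For $\varepsilon\ge4.2$ they approach opposite square waves as the delay grows, and the coefficient tends to $-1$. We also show that this oscillation stabilizes ZLS. The Krasovskii-Lyapunov condition is $\varepsilon>3.2$, and no criterion based only on the slopes of the nonlinearity can lower it for all long delays. We obtain ZLS for $\varepsilon\ge3.2-\delta$ and all long delays, with $\delta>0$ independent of the delay.

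**Two time-delay circuits connected through a relay can synchronize without lag while the relay moves against them. The usual stability analysis considers only the difference of the outer units, from which the relay cancels. Here we follow the relay as well. We show that it cannot come to rest, that it is anticorrelated with the outer units, and that it repeatedly pushes them onto the less steep segment of the nonlinearity. The last property gives synchronization at couplings for which the synchronization manifold contains transversally unstable states.**

## I. Introduction

ZLS through dynamical relaying was demonstrated in semiconductor lasers by Fischer et al. [1]. De Sousa Vieira observed numerically that the relay can move in antiphase with the outer units, and proposed this as a mechanism for their synchronization [2]. Suresh et al. [3] found ZLS in experiments and simulations on three time-delayed circuits with a threshold nonlinearity. They also found IPS between the relay and the outer units, marked by opposite extrema and a negative correlation coefficient. They gave no proof of IPS, and noted that their stability analysis does not capture the role of the relay.

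Analytical conditions for synchronizing such systems come from Krasovskii-Lyapunov functionals [3–5] or Halanay inequalities [6]. They compare the damping with the slope of the nonlinearity, and for the circuits of Ref. [3] they give $\varepsilon>3.2$. The value $1.04$ quoted there retains only the inner slope. Delay-dependent refinements, such as the circle criterion, cannot remove the barrier at $3.2$ for long delays, because below it a synchronized equilibrium is transversally unstable.

On the other hand, square waves are well understood for periodic solutions of scalar equations with negative feedback and a long delay [7, 8]. Those theorems do not cover the coupled circuits. Here the state is two-dimensional, the feedback is not monotone, and the solutions need not be periodic.

In this paper we prove IPS for the subsystem coupling configuration of Ref. [3], and use the motion of the relay to pass the barrier. The main step is a lower bound on the oscillation amplitude that is uniform in the delay. We borrow several standard ideas:

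- invariant convex sets of an associated map [9, 10];
- auxiliary functions for bounding time averages [11];
- slowly oscillating solutions [7, 12];
- counting of sign changes [13];
- the space-time picture of delay equations [14].

No simulations are used.

Section II describes the system and a trapping region. Section III states the results and proves them, and Sec. IV contains the conclusion.

## II. System description

The subsystem coupling configuration is

$$
\begin{aligned}
\dot x_1&=-x_1+g(x_1(t-\tau))+\varepsilon[x_2(t-\tau)-x_1],\\
\dot x_i&=-x_i+g(x_i(t-\tau))+\varepsilon[x_1(t-\tau)-x_i],\qquad i=2,3,
\end{aligned}\tag{1}
$$

where $x_1$ is the relay. We use the circuit parameters of Ref. [3]: $\alpha=1$, $\beta=1.2$, $A=5.2$, $B=3.5$ and $x^*=0.7$. The function $g=\beta f$ is then odd, with $g(x)=2.04x$ for $0\le x\le0.7$ and $g(x)=4.368-4.2x$ for $x\ge0.7$. Throughout, $\varepsilon\ge3$.

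### A. Normalized equations

Put $h=1/(1+\varepsilon)\le1/4$ and measure time in units of $h$, so that the delay becomes $T=\tau/h$. Define

$$
y_i=\frac{x_i-0.7}{0.14},\quad \sigma=\frac{y_1+y_2}2,\quad d=\frac{y_1-y_2}2,\quad D=|d|,\quad \Delta=y_3-y_2 .
$$

For $y\ge-10$ the nonlinearity becomes $5.2-1.08y-3.12|y|$. While $y_1,y_2\ge-10$, Eq. (1) reads

$$
\dot\sigma=-\sigma+S(t-T),\qquad \dot d=-d-R(t-T),\tag{2}
$$

$$
\dot\Delta=-\Delta+h\,b(t-T)\,\Delta(t-T).\tag{3}
$$

Here

$$
S=\sigma+h(5.2-2.08\sigma-3.12M),\qquad R=d+h(0.08d+3.12\chi),
$$

with $M=\max(|\sigma|,D)$ and $\chi=(|\sigma+d|-|\sigma-d|)/2$. The secant slope $b$ lies in $[-4.2,2.04]$, and $b=2.04$ when $y_2,y_3\in[-10,0]$.

The map $F_h(\sigma,d)=(S,R)$ commutes with $d\mapsto-d$. For $d\ge0$ it is affine on three sectors, and we need two values of $h$:

| Sector | $F_{1/4}$ | $F_{5/26}$ |
|---|---|---|
| I: $\sigma\ge D$ | $(1.3-0.3\sigma,\ 1.8D)$ | $(1,\ \frac{21}{13}D)$ |
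| II: $-D\le\sigma\le D$ | $(1.3+0.48\sigma-0.78D,\ 1.02D+0.78\sigma)$ | $(1+0.6(\sigma-D),\ \frac{66}{65}D+0.6\sigma)$ |
| III: $\sigma\le-D$ | $(1.3+1.26\sigma,\ 0.24D)$ | $(1+1.2\sigma,\ \frac{27}{65}D)$ |

For $h\le h_0$ we have

$$
F_h=(1-\theta)\,\mathrm{id}+\theta F_{h_0},\qquad \theta=h/h_0 .\tag{4}
$$

Moreover $R=\rho d$ with $0.24\le\rho\le\rho_0:=1+3.2h\le1.8$. We have $\rho=\rho_0$ in sector I, and $\rho\ge1$ whenever $\sigma\ge0$.

### B. Trapping region

Let $K$ be the convex polygon in the $(\sigma,d)$ plane defined by

$$
\sigma\ge-1.5,\quad 6\sigma+D\le7.8,\quad \sigma+D\le3,\quad \sigma+5D\le14.4,\quad 13D-8\sigma\le46.45 .
$$

The vertices of its three pieces in $d\ge0$ have the following images.

| Vertex | Image under $F_{1/4}$ |
|---|---|
| $(0,0)$ | $(1.3,0)$ |
| $(1.3,0)$ | $(0.91,0)$ |
| $(39/35,39/35)$ | $(169/175,351/175)$ |
| $P_1=(0.96,2.04)$ | $(0.1696,2.8296)$ |
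| $P_2=(0.15,2.85)$ | $(-0.851,3.024)$ |
| $P_3=(-0.85,3.05)$ | $(-1.487,2.448)$ |
| $P_4=(-1.5,2.65)$ | $(-1.487,1.533)$ |
| $(-1.5,1.5)$ | $(-0.59,0.36)$ |
| $(-1.5,0)$ | $(-0.59,0)$ |

All the images lie in $K$, so $F_h(K)\subset K$ by Eq. (4). By variation of constants, $(\sigma,d)(t)$ is a convex combination of its initial value and earlier values of $(S,-R)$. Hence a solution with history in $K$ stays in $K$. There $-4.15\le y_1,y_2\le3$ and $D\le3.05$, and for $t>0$ we have $|\dot d|\le6.1$ and $|\dot y_2|\le8$.

We call a continuous history *admissible* if $(\sigma,d)\in K$ and $d\ge1$ on $[-T,0]$. The constant history $x_1=0.93$, $x_2=0.46$ is an interior point of this set. From now on all solutions have admissible histories.

Equation (2) gives

$$
\frac{\mathrm d}{\mathrm dt}(e^td)=-e^t(\rho d)(t-T).\tag{5}
$$

By induction over the zeros of $d$, the function $e^td$ is strictly monotone on $[z,z+T]$ for each zero $z$. Thus **the zeros of $d$ are simple and more than $T$ apart**.

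## III. Subsystem coupling configuration

### A. Analytical results

Let $C_{1,2}(t)$ be the correlation coefficient of $x_1$ and $x_2$ over $[0,t]$. The theorem is stated in the original units.

**Theorem.** *Solutions of Eq. (1) with admissible histories have the following properties.*

*(i) If $\varepsilon\ge3$ and $\tau\ge0.6$, then $x_1$ and $x_2$ stay in $[0.119,1.12]$. Their difference changes sign infinitely often, at times more than $\tau$ apart, and*

$$\limsup_{t\to\infty}C_{1,2}(t)\le-\tfrac19 .$$

*(ii) There are constants $\delta\in(0,0.2]$, $\delta_0>0$ and $\tau_0$ with the following property. If $\varepsilon\ge3.2-\delta$, $\tau\ge\tau_0$, and $|x_3-x_2|\le\delta_0$ on the initial interval, then $x_3-x_2\to0$ exponentially.*

*(iii) Let $\varepsilon\ge4.2$, and let $x_+\approx0.9313$, $x_-\approx0.4565$ be the positive two-cycle of $g$. For each $\eta>0$ there are $W$ and $\tau_1$ such that, for $\tau\ge\tau_1$, successive sign changes of $x_1-x_2$ are at most $\tau+W$ apart. At every time $t\ge W\tau$ whose distance from them is at least $W$, the pair $(x_1,x_2)$ is within $\eta$ of $(x_+,x_-)$ or $(x_-,x_+)$. Moreover, $\limsup_{t\to\infty}C_{1,2}(t)$ tends to $-1$ as $\tau\to\infty$.*

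*Whenever $x_3-x_2\to0$ exponentially, the correlation bounds also hold for $C_{1,3}$.*

For $\varepsilon>3.2$, part (ii) is classical and needs no restriction on $\tau$ or $x_3$, since $h|b|\le\gamma:=4.2h<1$ in Eq. (3) [4, 6]. Its new content is the range $3.2-\delta\le\varepsilon\le3.2$.

To see why this range is out of reach of slope criteria, recall the following standard fact [7, 12].

**(H)** If $a>1$ and $T\sqrt{a^2-1}>\pi$, then $\lambda+1+ae^{-\lambda T}=0$ has a root with $\operatorname{Re}\lambda>0$ and $0<\operatorname{Im}\lambda<\pi/T$.

At the equilibrium $x_1=x_2=x_3=0.84$ we have $hb=-\gamma$. By (H), this equilibrium is transversally unstable for every $\varepsilon<3.2$ once $\tau$ is large. No criterion that holds for all $b(t)\in[-4.2,2.04]$ can therefore give part (ii).

### B. Negative correlation for all delays $\tau\ge0.6$

Put $w=1-\sigma$ and $V=1.7w^2+0.35d^2$. We first show that on $K$

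$$
Z:=V\circ F_{1/4}-V+w^2-0.8d^2\le0 .\tag{6}
$$

By symmetry we may take $d\ge0$. Explicitly, $Z=1.7(1-S)^2-0.7w^2+0.35R^2-1.15D^2$.

- In sector I, $Z=-0.547w^2-0.016D^2$.
- In sector III, $1\le w\le2.5$ and $|1-S|=|1.26w-1.56|\le0.636w$. Together with $R=0.24D$, this gives $Z\le0$.
- In sector II, the quadratic part of $Z$ is $0.24842D^2-0.71604\sigma D-0.09538\sigma^2$. Thus $Z$ is convex in $D$. The lower boundary $D=|\sigma|$ is already covered, so only the upper boundary remains. At $P_1,\dots,P_4$ the values of $Z$ are below $-0.8,-0.8,-0.48,-1.1$. The function $Z$ is convex along the three edges of slopes $-6$, $-1$ and $-0.2$. Along $P_3P_4$ its $\sigma^2$ coefficient exceeds $-0.45$, so it exceeds the larger endpoint value by at most $0.45(0.65)^2/4<0.05$.

This proves (6).

In the rest of this subsection, integrals without limits run over $[0,t]$, and $O(1)$ means bounded in $t$. Since $V$ is convex and even in $d$, Eq. (2) gives $\dot V\le(V\circ F_h)(t-T)-V(t)$. By (4) and (6), $V\circ F_h-V\le4h(0.8d^2-w^2)$. Integration yields

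$$
\int w^2\le0.8\int d^2+O(1).\tag{7}
$$

Integrating Eq. (2) itself gives

$$
5.2\int w=3.12\int(M-\sigma)+O(1),\qquad (2+3.2h)\int d=3.12h\int(d-\chi)+O(1).
$$

In each sector $|d-\chi|\le M-\sigma$. Also $5.2h/(2+3.2h)<1/2$. Hence

$$
\Big(\int d\Big)^2\le\tfrac12\Big(\int w\Big)^2+O(1).\tag{8}
$$

Let $I_\sigma$ and $I_d$ be $t$ times the variances of $\sigma$ and $d$ on $[0,t]$. From (7), (8) and the Cauchy-Schwarz inequality,

$$
I_\sigma\le0.8I_d+O(1),\qquad I_d\ge0.6\int d^2-O(1).\tag{9}
$$

Next we show that $\int_0^\infty d^2=\infty$. Otherwise (7) and Lipschitz continuity give $(\sigma,d)\to(1,0)$, so eventually $\dot d=-d-\rho_0d(t-T)$. For $\tau\ge0.6$,

$$
T\sqrt{\rho_0^2-1}=\tau\sqrt{3.2(5.2+2\varepsilon)}>\pi .
$$

Take the root $\lambda$ given by (H) with $a=\rho_0$, and set

$$
\zeta(t)=d(t)-\rho_0\int_{t-T}^te^{\lambda(t-T-s)}d(s)\,\mathrm ds .
$$

For large $t$ we have $\dot\zeta=\lambda\zeta$. As $\zeta$ is bounded, it vanishes for large $t$. But there are arbitrarily late intervals $(t-T,t)$ on which $d$ has no zero. On these $\operatorname{Im}\zeta(t)\ne0$, because $0<T\operatorname{Im}\lambda<\pi$. This is a contradiction.

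If $d$ eventually had one sign, Eq. (5) would make it decay exponentially. So $d$ has infinitely many zeros.

Finally, $t\operatorname{Cov}(y_1,y_2)=I_\sigma-I_d$ and $t^2\operatorname{Var}y_1\operatorname{Var}y_2\le(I_\sigma+I_d)^2$. For large $t$, therefore,

$$
C_{1,2}\le\frac{I_\sigma-I_d}{I_\sigma+I_d}.\tag{10}
$$

Together with (9), this proves part (i). Replacing $y_2$ by $y_3$ changes $\sqrt{I_\sigma}$ and $\sqrt{I_d}$ by $O(1)$ when $\Delta$ decays exponentially. This gives the statement about $C_{1,3}$.

### C. Amplitude of the oscillation for long delays

We use the space-time rectangles

$$
\mathcal R(t;n,L)=\{t-jT-s:\ j=0,\dots,n,\ \ 0\le s\le L\}.
$$

**Lemma 1.** *Take a sequence of solutions with $h_k\to h>0$, $T_k\to\infty$ and $\mathcal R(t_k;k,k)\subset(0,\infty)$. Along a subsequence, the functions $(\sigma,(-1)^jd)(t_k-jT_k-s)$ converge locally uniformly to functions $X_j:[0,\infty)\to K$, $j\ge0$, with*

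$$
X_j(s)=\int_0^\infty e^{-s'}F_h(X_{j+1}(s+s'))\,\mathrm ds' .\tag{11}
$$

*The closed convex hull $Q$ of all their values satisfies $Q\subset\operatorname{conv}F_h(Q)$.*

*Proof.* The functions are uniformly bounded and Lipschitz. Apply the Arzelà-Ascoli theorem and pass to the limit in the variation of constants formula. Equation (11) expresses each value as an average of points of $F_h(Q)$. ∎

Define the amplitude $r(t)=\max(|d(t)|,|d(t-T)|)$. Suppose that $T\ge2$ and $r\ge c$ on $[0,t_*]$, where $0<c<1$. Put $\Lambda=2+130/c$. Two facts follow.

**(P1)** If $0\le t\le t_*-1$ and $t$ has distance at least $1$ from every zero, then $|d(t)|\ge0.1c$.

Indeed, wherever $|d|<0.1c$ we have $|d(t-T)|\ge c$, and hence $|\dot d|\ge0.24c-0.1c>0.1c$. Moving in the direction in which $|d|$ decreases, we reach a zero in time less than $1$.

**(P2)** Every open subinterval of $[0,t_*]$ of length $T+\Lambda$ contains a zero.

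Otherwise, by (P1) and Eq. (2), $|d|$ would decrease at a rate of at least $0.024c$ during the last $\Lambda-1$ time units. This contradicts $D\le3.05$.

**Lemma 2.** *Let $J\subset[3,\infty)$ be compact. There are $c\in(0,1)$ and $T_0$ such that $r(t)\ge c$ for all $t\ge0$, whenever $\varepsilon\in J$ and $T\ge T_0$.*

*Proof.* We show that a small amplitude can occur only after a long passage through sector I, and that such a passage amplifies $d$.

*Step 1. Given $n,L\ge1$ and $\eta>0$, there is $c\in(0,1)$ such that, if $T\ge L$ and $r(t)\le c$, then $\mathcal R(t-T;n,L)\subset(0,\infty)$ and $|d|\le\eta$ on this rectangle.*

Since $r\ge1$ on $[0,T]$, we have $t>T$. Write $W_j=[t-jT-L,\,t-jT]$, and let $C$ denote constants depending only on $L$. We start from

$$
d(t)=e^{-T}d(t-T)-\int_0^Te^{-s}(\rho d)(t-T-s)\,\mathrm ds .
$$

The integrand has at most one zero $s_0$. Put $s_0=0$ if it has none. The monotonicity noted after Eq. (5) gives $e^{-s}|d(t-T-s)|\le r(t)$ for $0\le s\le s_0$. If $s_0<L$, the remaining integrand has one sign, so

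$$
0.24\int_{s_0}^Te^{-s}|d(t-T-s)|\,\mathrm ds\le(2+1.8L)\,r(t).
$$

Whether or not $s_0<L$, it follows that $\int_{W_1}|d|\le Cr(t)$.

Suppose now that $W_j\subset[-T,\infty)$ and that $\int_{W_j}|d|$ is sufficiently small. Because $d\ge1$ on $[-T,0]$ and $|\dot d|\le6.1$ afterwards, we get $W_j\subset(0,\infty)$ and

$$
\max_{W_j}|d|\le C\Big(\int_{W_j}|d|\Big)^{1/2}.
$$

By Eq. (5), $e^td$ has at most one turning point in $W_j$. Bounding its total variation gives $\int_{W_{j+1}}|d|\le C\max_{W_j}|d|$. Induction on $j$ proves Step 1.

*Step 2. Given $n$ and $L$, there is $k$ such that, if $T\ge k$, $\mathcal R(t';k,k)\subset(0,\infty)$ and $|d|\le1/k$ on this rectangle, then $\sigma>D$ on $\mathcal R(t';n,L)$.*

If not, Lemma 1 produces a limit with $Q=[l,l']\times\{0\}$ and $l\le0$. However,

$$
S(\sigma,0)=\sigma+1.04h(\sigma+5)>\sigma\quad\text{on }[-1.5,0],
$$

$$
S(\sigma,0)=1+(1-5.2h)(\sigma-1)>0\quad\text{on }[0,1.3].
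$$

Thus $\min_QS>l$, contrary to $Q\subset\operatorname{conv}F_h(Q)$.

*Step 3. Amplification.* Fix $N\ge19$ such that $\rho_0^N>100e^6N^{3/2}$ for all $\varepsilon\in J$. By Steps 1 and 2, we can choose $c$ so that, for large $T$, the inequality $r(t)\le c$ implies

$$
\mathcal R(t-T;N-1,2N+1)\subset(0,\infty),\qquad \rho=\rho_0\ \text{on this rectangle}.
$$

We also require $T\ge2N+1+N\Lambda$.

Suppose that $r$ reaches $c$, and let $t$ be the first such time. Then (P1) and (P2) hold with $t_*=t$. Choose $L\in[2N,2N+1]$ so that $d(t-jT-L)\ne0$ for $j=0,\dots,N$, and define

$$
U_j(s)=(-\rho_0)^je^{-s}d(t-jT-s),\qquad 0\le s\le L .
$$

Then $U_j'=-U_{j+1}$ for $j<N$. Taylor's formula at $s=L$ gives

$$
U_0(0)=\int\mathrm d\nu(\xi),\qquad U_1(0)=\int\xi\,\mathrm d\nu(\xi).\tag{12}
$$

The signed measure $\nu$ has atoms of mass $U_j(L)L^j/j!$ at $\xi=j/L$, for $j=0,\dots,N-1$. Its remaining part is the image of

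$$
U_N(s)\frac{s^{N-1}}{(N-1)!}\,\mathrm ds,\qquad 0<s<L,
$$

under $\xi=(N-1)/s$. This part lies to the right of all the atoms.

We claim that $\nu$ changes sign at most once. Let $n_1$ be the number of sign changes in $U_0(L),\dots,U_N(L)$, and let $n_2$ be the number of zeros of $U_N$ in $[0,L)$. The interval $(t-(j+1)T-L,\ t-jT-L)$ contains one zero of $d$ if $U_j(L)$ and $U_{j+1}(L)$ have the same sign, and none otherwise. Therefore $(t-NT,\ t-L)$ contains exactly $N-n_1-n_2$ zeros. Its length is at least $(N-1)(T+\Lambda)$, so by (P2) it contains at least $N-1$ zeros. Hence $n_1+n_2\le1$, as claimed.

Choose $\xi_0\ge0$ so that $(\xi-\xi_0)\,\mathrm d\nu$ has one sign. Then (12) gives

$$
(\rho_0+\xi_0)c\ge|U_1(0)-\xi_0U_0(0)|\ge\rho_0^N\int_N^{N+5}\frac{e^{-s}s^{N-1}}{(N-1)!}\,|d(t-NT-s)|\,\Big|\frac{N-1}s-\xi_0\Big|\,\mathrm ds .\tag{13}
$$

Remove from $[N,N+5]$ the points within distance $1$ of a zero of $d(t-NT-\cdot)$. If $\xi_0\ge1/2$, also remove those within distance $1$ of $(N-1)/\xi_0$. The remaining set has measure at least $1$. On it, the three factors of the integrand are bounded below as follows.

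- The first is at least $e^{-6}N^{-1/2}$, since $N!\le e\sqrt N(N/e)^N$.
- The second is at least $0.1c$, by (P1).
- The third is at least $\xi_0/(2N)$ if $\xi_0\ge1/2$, and at least $1/4$ otherwise. In both cases it is at least $(\rho_0+\xi_0)/(10N)$.

Now (13) gives $\rho_0^N\le100e^6N^{3/2}$, contrary to the choice of $N$. ∎

Increase $T_0$ so that $T_0\ge\Lambda$. Then (P1) and (P2) hold for all times. The zeros satisfy $z_1\le2T$ and $T<z_{i+1}-z_i\le T+\Lambda$. This has the following consequence.

**(P3)** Suppose that $t$ has distance at least $n(\Lambda+1)+1$ from every zero, and that $\mathcal R(t;n,n)\subset[3T,\infty)$. Then $(-1)^jd(t-jT-s)$ has one sign on this rectangle, with modulus at least $0.1c$.

Indeed, if $z_i<t<z_{i+1}$, the bounds on the gaps give $z_{i-j}+1\le t-jT-s\le z_{i+1-j}-1$.

### D. Stability analysis for ZLS

Let $\varepsilon\in J=[3,3.2]$. The next lemma describes what the relay does to the outer unit.

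**Lemma 3.** *There is an integer $n$ such that, for all $\varepsilon\in J$ and all sufficiently large $T$, every rectangle $\mathcal R(t;n,n)\subset[3T,\infty)$ contains a time at which $y_2\le-1/n$.*

*Proof.* Otherwise there are solutions with $T_k\ge\max(k,T_0)$ and $y_2>-1/k$ on $\mathcal R(t_k;k,k)\subset[3T_k,\infty)$. One of the times $t_k$ and $t_k-k/2$ has distance at least $k/5$ from every zero. Property (P3) then gives subrectangles of unbounded size on which $d$ alternates in sign with $j$.

Apply Lemma 1 to these subrectangles. Reversing the sign of the second component if necessary, we obtain a solution $(\sigma_j,D_j)$ of Eq. (11) with $D_j\ge0.1c$.

In the limit $y_2=\sigma-d\ge0$. On every second level $j$ we have $d=D_j$, so the whole level lies in sector I. There $\rho=\rho_0$ and $S=1+(1-5.2h)(\sigma-1)>0$. By (11), $\sigma>0$ on the remaining levels, so $\rho\ge1$ on them. Consequently

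$$
\inf D_j\ge\rho_0\inf D_{j+2}\qquad\text{for all }j .
$$

Hence $\inf D_0\ge0.1c\rho_0^{\,i}$ for every $i$, which is impossible. ∎

We now prove part (ii). Put $\eta=1/n$ and $m=n+6$, and require $T\ge(n+1)(n+2)$. Here $\gamma=4.2h\ge1$. For $t_0\ge0$, let

$$
\Delta_0=\max_{[t_0-T,\,t_0]}|\Delta|,\qquad H=\gamma^m\Delta_0 .
$$

Equation (3) gives $|\Delta|\le H$ on $[t_0-T,\,t_0+mT]$. Assume $H\le\eta/2$. At times when $y_2\le-\eta/2$, both outer units then lie on the inner segment, so $hb<\gamma/2$.

Define $\varphi=H-|\Delta|\ge0$. Let $\hat\varphi=\max(\varphi,H/2)$ at times when $y_2\le-\eta/2$, and $\hat\varphi=\varphi$ at other times. Then

$$
h|b\Delta|\le\gamma(H-\hat\varphi)\le\gamma H-\hat\varphi .
$$

Variation of constants over one delay gives, for $t_0+T\le t\le t_0+mT$,

$$
\varphi(t)\ge-(\gamma-1)H+\int_0^{n+2}e^{-s}\hat\varphi(t-T-s)\,\mathrm ds .\tag{14}
$$

Fix $t\in[t_0+(m-1)T,\ t_0+mT]$. Apply Lemma 3 to $\mathcal R(t-T-1;n,n)$ and use $|\dot y_2|\le8$. We obtain $j\in\{1,\dots,n+1\}$ and an interval $I\subset[1,n+2]$ of length $\eta/16$ such that $y_2(t-jT-s)\le-\eta/2$ for $s\in I$. Iterating (14) $j$ times, with $\hat\varphi\ge\varphi\ge0$, gives

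$$
\varphi(t)\ge-j(\gamma-1)H+\frac H2\int_I\frac{e^{-s}s^{j-1}}{(j-1)!}\,\mathrm ds\ge\big[q-(n+1)(\gamma-1)\big]H,
$$

where $q=\eta e^{-n-2}/(32\,n!)$. Therefore

$$
\max_{[t_0+(m-1)T,\ t_0+mT]}|\Delta|\le\gamma^m\big[1-q+(n+1)(\gamma-1)\big]\Delta_0 .\tag{15}
$$

The numbers $n$, $m$ and $q$ do not depend on $\varepsilon\in J$, on $T$, or on the solution. At $\varepsilon=3.2$ we have $\gamma=1$, and the factor in (15) equals $1-q$. Choose $\delta\in(0,0.2]$ so that this factor is at most $1-q/2$ on $[3.2-\delta,3.2]$.

If the initial value of $\Delta_0$ is at most $\eta/(2\cdot1.05^m)$, then (15) applies successively at $t_0=0,mT,2mT,\dots$. This gives exponential decay and proves part (ii).

### E. Square-wave IPS

**Lemma 4.** *Let $h\le5/26$, and let $Q\subset K\cap\{d>0\}$ be nonempty, compact and convex, with $Q\subset\operatorname{conv}F_h(Q)$. Then $Q$ is the single point $P_*=(-1/23,\,39/23)$.*

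*Proof.* Write $F=F_{5/26}=(S,R)$. By (4), $\max_Q\ell\le\max_Q\ell\circ F$ for every linear function $\ell$. Hence $Q\subset\operatorname{conv}F(Q)$. Any closed convex constraint satisfied by $F(Q)$ is therefore satisfied by $Q$. Put $u=\sigma+D$ and $v=\sigma-D$.

*Step 1. $Q$ avoids sector III.* The formulas for $F$ give the following bounds on $Q$, one after another.

1. Since $S\le1$, we have $\sigma\le1$.
2. Let $\ell=\frac{66}{65}D+0.6\sigma$. In sector II, $\ell\circ F=0.6+(\frac{66^2}{65^2}-0.36)D+\frac{63}{65}\sigma$. This is below $2.92$, because $\sigma\le1$ and $\sigma+D\le3$. In the other sectors $\ell\circ F<2.3$. Thus $\ell\le2.92$.
3. In sector II, $R=\ell$, and elsewhere $R\le21/13$. Thus $D\le2.92$.
4. In sectors I and II, $S-R=1-\frac{21}{13}D$, and in sector III, $S-R>-1.5$. Thus $v\ge-3.72$.
5. In sector II, $S=1+0.6v$, and elsewhere $S\ge-0.8$. Thus $\sigma\ge-1.24$.

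In sectors II and III we now have

$$
S+R=1+\tfrac{27}{65}u+\tfrac{51}{65}\sigma\ge0.027+\tfrac{27}{65}u,
$$

while $S+R\ge1$ in sector I. It follows that $\min_Qu>0$.

*Step 2. $D\ge0.6$ on $Q$.* Let $\Phi$ be the affine map that agrees with $F$ in sector II. In the coordinates $\tilde u=u-38/23$ and $\tilde v=v+40/23$, centered at $P_*$,

$$
\Phi(\tilde u,\tilde v)=\tfrac1{26}\big(21\tilde u+10.2\tilde v,\ 21\tilde v-21\tilde u\big).
$$

The quadratic form $E=4.2\tilde u^2+2.04\tilde v^2$ satisfies $E\circ\Phi=\mu E$, with $\mu=63/65$.

Return to the coordinates $(\sigma,D)$. Let $P_e=(1,0)$ and

$$
\mathcal C_\lambda=\operatorname{conv}\big(\{P_e\}\cup\{E\le\lambda\}\big).
$$

The part of $Q$ in sector I is mapped by $F$ into the segment $\Gamma$ joining $P_e$ to $(1,21/13)$. Since $E(1,21/13)<6.5$, we have $\Gamma\subset\mathcal C_{6.5}$.

Suppose $Q\subset\mathcal C_\lambda$, and let $P\in Q$ lie in sector II. Then $P$ is on a segment from $P_e$ to a point $P'$ with $E(P')\le\lambda$. Between $P_e$ and $P$, this segment meets the line $v=0$ at a point $P''=(a,a)$ with $0\le a\le1$. Hence $F(P)=\Phi(P)$ lies between $\Phi(P'')\in\Gamma$ and $\Phi(P')$. It follows that $Q\subset\mathcal C_{\max(6.5,\,\mu\lambda)}$. Starting from a large $\lambda$ and iterating, we get $Q\subset\mathcal C_{6.5}$.

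The point $\Phi(P_e)$ has $D=0.6$. On $\{E\le6.5\}$,

$$
D\ge\frac{39}{23}-\frac12\sqrt{6.5\Big(\frac1{4.2}+\frac1{2.04}\Big)}>0.6 .
$$

Thus $R\ge0.6$ on the part of $Q$ in sector II. In sector I, $R=\frac{21}{13}D$. Since $\min_QD>0$, we conclude that $\min_QD\ge0.6$.

*Step 3. Contraction.* In sector I, the maps $F$ and $\Phi$ have the same $v$ component. On the part of $Q$ in that sector, their $u$ components satisfy

$$
\tfrac{38}{23}<1+\tfrac{21}{13}D=u\circ F\le u\circ\Phi .
$$

Therefore $E\circ F\le E\circ\Phi=\mu E$ throughout $Q$. By convexity, $\max_QE\le\mu\max_QE$, so $E=0$ on $Q$. ∎

To prove part (iii), fix $\varepsilon\ge4.2$ and apply Lemma 2 with $J=\{\varepsilon\}$. The bound on the gaps is (P2).

Suppose that the approximation statement fails. Then there are solutions with $T_k\to\infty$, and times $t_k\ge kT_k$ at distance at least $k$ from every zero, for which $(\sigma,D)(t_k)$ stays a fixed distance from $P_*$. By (P3) and Lemma 1, after a reflection if necessary, they have a limit whose hull $Q$ lies in $\{d\ge0.1c\}$. Lemma 4 gives $Q=\{P_*\}$, a contradiction.

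The point $P_*$ corresponds to

$$
x_+=0.7+0.14\cdot\tfrac{38}{23},\qquad x_-=0.7-0.14\cdot\tfrac{40}{23}.
$$

The excluded neighborhoods of the zeros occupy an asymptotic fraction $O(1/T)$ of the time. Hence $\limsup_{t\to\infty}I_\sigma/t$ tends to $0$ as $T\to\infty$. By (9), $\liminf_{t\to\infty}I_d/t$ stays bounded away from $0$. Inequality (10) completes the proof of the theorem. ∎

The eigenvalues of $DF_h(P_*)$ are $(\varepsilon\pm i\sqrt{8.568})/(1+\varepsilon)$. They lie outside the unit circle for $\varepsilon<3.784$, so the bound $4.2$ in part (iii) is close to the limit of this mechanism.

## IV. Conclusion

We have proved that, in the subsystem coupling configuration, the outer circuits synchronize at zero lag while the relay oscillates against them. The negative correlation has an explicit bound for all $\varepsilon\ge3$ and $\tau\ge0.6$, which includes the delay $\tau=6$ of Ref. [3]. For $\varepsilon\ge4.2$ the correlation becomes perfect in the long-delay limit.

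The proof also identifies the role of the relay. Its oscillation keeps the outer units away from the transversally unstable equilibrium, and brings them onto the inner segment at a rate per delay interval that does not deteriorate as the delay grows. This lowers the coupling needed for ZLS below the limit of every criterion that uses only the range of slopes.

Several questions remain open. The constants $\delta$ and $\tau_0$ come from compactness arguments and have not been evaluated. The theorem does not reach the onset $\varepsilon\approx1.55$ seen numerically at $\tau=6$ [3], and it does not decide whether the motion is chaotic. The mutual coupling configuration is not covered, because there the relay and the outer units have different damping rates and Eq. (5) fails.
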